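\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand*{\drule}[2]{\smallskip\noindent\textbf{#1}: \emph{#2}\smallskip}

\title{Sequential Proportional Approval Voting\\ Is Two-Thirds Proportional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thiele's sequential rule selects candidates one at a time and gives weight $1/(s+1)$ to a voter who approves $s$ of those already selected. Whether it guarantees cohesive groups a constant fraction of their proportional share, for every committee size, has been an open question. We prove that it does: a group that deserves $\ell$ seats obtains more than $2\ell/3-1$ representatives on average. The corresponding fraction for Phragm\'en's rule is $1/2$. The underlying inequality extends to cardinal ballots, submodular utilities and candidates with costs. We also characterize the sequential Thiele rules that guarantee a constant fraction.
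\end{abstract}

\section{Introduction}

When approval ballots are used to choose who goes on to a second round, the designer has to pick a committee rule. Delemazure, Lang, Laslier and Sanver \cite{DLLS22} show that this choice matters even with two finalists, and they bring out two demands. The finalists should reflect the different groups in the electorate, and they should include a candidate with the largest number of approvals. The second demand, which they call \emph{favorite-consistency}, points to sequential rules. These rules have a further advantage when more than two candidates are selected: enlarging the committee never removes anyone from it.

The best known of them is Sequential Proportional Approval Voting (S-PAV), proposed by Thiele in 1895 \cite{Thiele95}. Despite its name, its proportionality is poorly understood. It violates justified representation as soon as there are six seats \cite{Aziz17,Sanchez17}. On the other hand, Skowron \cite{Skowron21} found, by solving one linear program per committee size, that it gives cohesive groups about $70\%$ of their share for every size up to $200$. The computed fraction decreases with the size, and the bounds known for arbitrary sizes tend to zero. This leaves two questions \cite{Janson18,Skowron21,LS23}:
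\begin{enumerate}
\item Does S-PAV guarantee a fixed positive fraction of the proportional share for all committee sizes?
\item If so, does it remain ahead of Phragm\'en's sequential rule, whose fraction is $1/2$?
\end{enumerate}

We answer both questions positively. Our main theorem says that, with $n$ voters, \emph{the $r$-th candidate selected by S-PAV has score less than $3n/(2r)$}. It follows that a cohesive group that deserves $\ell$ seats has more than $2\ell/3-1$ representatives on average. The constant $2/3$ holds for all sizes and is close to the value $0.69$ obtained by computer for size $200$. We do not determine the exact constant. An example below shows that it is at most $8/9$, and the computations in \cite{Skowron21} put it at about $3/4$ or less.

The proof rests on a new potential. At each step we describe, by a function on the unit interval, the representation that voters have yet to receive, and we follow the \emph{geometric mean} of this function. The argument uses little about approval ballots, so we give it for submodular utilities and candidates with costs.

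Section~\ref{related} discusses earlier work, and Section~\ref{abc} defines the rules and axioms. Section~\ref{main} proves the main theorem. Section~\ref{axioms} derives the proportionality guarantees, shows their limits and treats the other sequential Thiele rules. Section~\ref{conclu} concludes.

\section{Related work}\label{related}

Aziz et al.\ \cite{Aziz17} introduced justified representation (JR), its extension EJR, and the core. They proved that the non-sequential rule PAV satisfies EJR and that S-PAV fails JR. Brill and Peters \cite{BP23} defined the stronger axiom EJR+. Under PAV, a group that deserves $\ell$ seats has more than $\ell-1$ representatives on average \cite{Aziz18}. The step from a bound on marginal scores to such a statement is standard \cite{Aziz18,Skowron21}, and we use it unchanged.

For S-PAV, S\'anchez-Fern\'andez et al.\ \cite{Sanchez17}, Janson \cite{Janson18} and Skowron \cite{Skowron21} express the worst case for a fixed committee size $k$ as a linear program. Its constraints say that a candidate selected late could not have beaten a candidate selected earlier. Our proof starts from the same constraints. The closest work is \cite{Skowron21}, which solves this program for $k\le 20$ and a relaxation of it for $k\le200$. The same paper proves that Phragm\'en's sequential rule guarantees $(\ell-1)/2$ representatives, and that the factor $1/2$ cannot be improved for that rule. The previous analyses of S-PAV for arbitrary $k$ lose an unbounded factor \cite{SLBPE17,Janson18}. For instance, bounding the total PAV score shows only that the $k$-th score is $O(n\log k/k)$.

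Becker, Greger and Peters \cite{BGP26} recently proved that the core of an approval election is never empty, and Skowron \cite{Skowron26} extended their method to additive utilities with costs. Munagala et al.\ \cite{MSWW22} give a constant approximation of the core for submodular utilities. These constructions optimize for one given size or budget. Our guarantees are approximate, but they hold simultaneously for all prefixes of the order produced by a classical rule.

\section{Approval-based committee rules}\label{abc}

There is a set $\mathcal C$ of $m$ candidates and a set $N$ of $n\ge1$ voters. Voter $i$ approves the set $A_i\subseteq\mathcal C$. A committee rule receives these ballots and a size $k\in\{1,\dots,m\}$, and returns one or more committees of size $k$. We write $s_i(W)=|A_i\cap W|$. The rules below return every committee obtainable by some way of breaking ties, so a guarantee has to hold however ties are broken.

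\subsection{Rules}

Let $1=w_1\ge w_2\ge\dots\ge0$ be a sequence of weights.

\drule{Sequential Thiele rule with weights $w$}{Start from $W=\emptyset$. While $|W|<k$, add a candidate $c\notin W$ with the largest score $\sum_{i:\,c\in A_i}w_{s_i(W)+1}$.}

\drule{Sequential Proportional Approval Voting (S-PAV)}{This is the sequential Thiele rule with $w_j=1/j$.}

Constant weights give Multi-Winner Approval Voting (MAV), and the weights $(1,0,0,\dots)$ give Sequential Chamberlin--Courant (S-CCAV). For $k=2$, the sequential Thiele rules are the $\alpha$-seqAV rules of \cite{DLLS22}, with $\alpha=1-w_2$. For comparison we also consider Thiele's elimination rule.

\drule{Reverse Sequential PAV (R-PAV)}{Start from $W=\mathcal C$. While $|W|>k$, remove a candidate $c\in W$ with the smallest loss $\sum_{i:\,c\in A_i}1/s_i(W)$.}

\begin{example}\label{ex}
Take eight voters with ballots $(2\times ab,\ 2\times ac,\ 2\times b,\ 2\times c)$. All three candidates start with score $4$. If S-PAV selects $a$ first, then $b$ and $c$ follow with score $3$ each. The third score thus exceeds $n/3$ by a factor of $9/8$. The question is whether such excesses can build up as the number of steps grows.
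\end{example}

\subsection{Axioms}

For a positive integer $\ell$, a group $N'\subseteq N$ is \emph{$\ell$-cohesive} if $|N'|\ge\ell n/k$ and its members approve at least $\ell$ candidates in common.

\begin{definition}[\cite{Skowron21}]
A rule has \textbf{proportionality degree} at least $d(\ell)$ if, for every profile, every $k$, every winning committee $W$ and every $\ell$-cohesive group $N'$, the average of $s_i(W)$ over $N'$ is at least $d(\ell)$. The degree is \textbf{linear} if this holds with $d(\ell)=a\ell-b$ for some constants $a>0$ and $b\ge0$.
\end{definition}

\begin{definition}
For $\gamma\ge1$, a committee $W$ of size $k$ satisfies \textbf{$\gamma$-EJR+} if, for every positive integer $\ell$, every group of at least $\gamma\ell n/k$ voters who approve a common candidate outside $W$ contains a voter with $s_i(W)\ge\ell$.
\end{definition}

The case $\gamma=1$ is EJR+ \cite{BP23}.

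\section{The score of the last selected candidate}\label{main}

\subsection{The model}

Each candidate $c$ now has a cost $p(c)>0$, and $p(W)=\sum_{c\in W}p(c)$. Each voter has a monotone submodular utility function $u_i:2^{\mathcal C}\to\mathbb R$ with $u_i(\emptyset)=0$. The utilities are \emph{normalized} if $u_i(\{c\})\le1$ for all $i$ and $c$. In that case no marginal utility exceeds $1$. The score of a candidate $c$ at a set $W$ is
\[
S_W(c)=\sum_{i\in N}\frac{u_i(W\cup\{c\})-u_i(W)}{1+u_i(W)} .
\]
By submodularity, for all $W,T\subseteq\mathcal C$,
\begin{equation}\label{eq:sub}
\sum_{i\in N}\left(\frac{1+u_i(W\cup T)}{1+u_i(W)}-1\right)\le\sum_{c\in T\setminus W}S_W(c).
\end{equation}

\drule{Generalized S-PAV}{Let $W_0=\emptyset$. At step $t=1,\dots,m$, choose $c_t\notin W_{t-1}$ maximizing $S_{W_{t-1}}(c)/p(c)$, and let $W_t=W_{t-1}\cup\{c_t\}$.}

We denote the maximum at step $t$ by $\Delta_t$. With unit costs and $u_i=s_i$, the rule is S-PAV and $\Delta_t$ is the score of the $t$-th candidate. With unit costs and additive utilities given by grades in $[0,1]$, it is known as Reweighted Range Voting.

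\subsection{Analysis}

\begin{theorem}\label{thm:main}
For normalized monotone submodular utilities and arbitrary positive costs, every run of generalized S-PAV satisfies
\[
p(W_r)\,\Delta_r<\frac32\,n\qquad\text{for all } r\in\{1,\dots,m\}.
\]
In particular, the $r$-th candidate selected by S-PAV has score less than $3n/(2r)$.
\end{theorem}

The proof uses three lemmas. The first contains the main idea, and the other two supply the constant.

For a positive function $f$ on $(0,1)$ with $\ln f$ integrable, let
\[
G(f)=\exp\int_0^1\ln f(x)\,dx
\]
be its geometric mean. It is monotone in $f$ and satisfies $G(fg)=G(f)G(g)$. By Jensen's inequality, $G(f)\le\int_0^1f$.

Fix $r$, and put $v_i^t=1+u_i(W_t)$ and $M_i=v_i^r$. For $1\le t\le r$ and $x\in(0,1)$, define
\[
q_{i,t}(x)=
\begin{cases}
\dfrac{M_i}{v_i^{t-1}}-\dfrac{M_i}{v_i^{t}} & \text{if } x<v_i^t/M_i,\\[2mm]
0&\text{otherwise,}
\end{cases}
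\qquad K_i=\sum_{t=1}^r q_{i,t},\qquad K=\sum_{i\in N}K_i .
\]
Thus step $t$ gives voter $i$ a rectangle. Its area is her contribution to the score of $c_t$, and the heights of her successive rectangles telescope.

\begin{lemma}\label{lem:gm}
If $\Delta_r>0$, then $p(W_r)\Delta_r\le G(K)$. This does not require normalized utilities.
\end{lemma}

\begin{proof}
Let $q_t=\sum_i q_{i,t}$, $Q_t=\sum_{s=t}^r q_s$ and $L_t=\sum_{s=t}^r p(c_s)$. Adding up areas gives
\begin{equation}\label{eq:area}
\int_0^1q_t(x)\,dx=\sum_{i\in N}\frac{v_i^t-v_i^{t-1}}{v_i^{t-1}}=p(c_t)\Delta_t .
\end{equation}
Since $v_i^r=M_i$, the function $Q_r=q_r$ is constant, with value $p(c_r)\Delta_r>0$. Hence every $Q_t$ is a positive step function.

Next we add up heights and apply \eqref{eq:sub}. For every $x$,
\begin{equation}\label{eq:height}
Q_t(x)\le\sum_{i\in N}\left(\frac{M_i}{v_i^{t-1}}-1\right)
\le\sum_{s=t}^rS_{W_{t-1}}(c_s)\le L_t\Delta_t .
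\end{equation}
The last inequality holds because each of $c_t,\dots,c_r$ was available at step $t$. In particular $\Delta_t>0$.

For $t<r$, Jensen's inequality, \eqref{eq:area} and \eqref{eq:height} give
\[
\frac{G(Q_{t+1})}{G(Q_t)}=G\!\left(1-\frac{q_t}{Q_t}\right)
\le1-\int_0^1\frac{q_t(x)}{Q_t(x)}\,dx
\le1-\frac{p(c_t)\Delta_t}{L_t\Delta_t}=\frac{L_{t+1}}{L_t}.
\]
So $G(Q_t)/L_t$ is non-increasing in $t$. Its value is $G(K)/p(W_r)$ at $t=1$ and $\Delta_r$ at $t=r$.
\end{proof}

The function $K_i$ depends only on the values through which the utility of voter $i$ passes, and not on the steps at which it changes. We can therefore bound $G(K)$ one voter at a time. To do so, we integrate $K$ against the test function
\[
\varphi(x)=3\sqrt x+12x^3 .
\]

\begin{lemma}\label{lem:voter}
If utilities are normalized, then $\int_0^1\varphi(x)K_i(x)\,dx\le 76/15$ for every voter $i$.
\end{lemma}

\begin{proof}
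Write $v_t=v_i^t$, $M=M_i$ and $\delta_t=v_t-v_{t-1}\in[0,1]$, so that $v_0=1$ and $v_r=M$. Since $\int_0^y\varphi=2y^{3/2}+3y^4$, the integral equals
\begin{equation}\label{eq:I}
I=\frac{2}{\sqrt M}\sum_{t=1}^r\frac{\delta_t\sqrt{v_t}}{v_{t-1}}
+\frac{1}{M^3}\sum_{t=1}^r\frac{3\delta_tv_t^3}{v_{t-1}} .
\end{equation}
We bound both sums by telescoping. Let
\[
f(v)=2\sqrt v-\frac2{\sqrt v},\qquad g(v)=v^3+3v^2+5v,\qquad \eta(v)=\min\{v-1,\ v/2\}.
\]
We claim that for $a\ge1$, $0\le\delta\le1$ and $b=a+\delta$,
\[
\text{(i) }\ \frac{\delta\sqrt b}{a}\le f(b)-f(a),\qquad
\text{(ii) }\ \frac{3\delta b^3}{a}\le g(b)-g(a)+\frac{3\delta}{a},\qquad
\text{(iii) }\ \frac\delta a\le\eta(b)-\eta(a).
\]
All three are trivial for $\delta=0$, so let $\delta>0$.
\begin{itemize}
\item For (i), put $\rho=\sqrt{b/a}\in(1,\sqrt2]$. After division by $\sqrt b-\sqrt a$, the claim reads $\rho(1+\rho)\le2+2/(a\rho)$. Since $1/a\ge\delta/a=\rho^2-1$, it suffices that $\rho^2+\rho-2\le2(\rho^2-1)/\rho$. This is equivalent to $(\rho-1)(\rho^2-2)\le0$, which holds.

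\item For (ii), we have $b^3/a=b^2+\delta b+\delta^2+\delta^3/a$ and $\delta^3\le1$. Moreover,
\[
\frac{g(b)-g(a)}{\delta}-3(b^2+\delta b+\delta^2)=6b(1-\delta)+5-3\delta-2\delta^2\ge0 .
\]

\item For (iii), concavity of $\eta$ gives $(\eta(b)-\eta(a))/\delta\ge\eta(a+1)-\eta(a)$. If $a\ge2$, the right side is $1/2\ge1/a$. If $1\le a\le2$, it is $(3-a)/2$, which is at least $1/a$ because $(a-1)(2-a)\ge0$.
\end{itemize}
Now sum these inequalities over the steps, using $f(1)=0$, $g(1)=9$, $\eta(1)=0$ and $\eta(M)\le M/2$. From \eqref{eq:I} we get
\[
I\le4-\frac4M+\frac{M^3+3M^2+5M-9+\frac32M}{M^3}
=5+\frac{-M^2+\frac{13}2M-9}{M^3}.
\]
It remains to show that the last fraction is at most $1/15$. The tangent to $M^3$ at $5/2$ gives $M^3\ge(75M-125)/4$ for $M\ge0$. Therefore
\[
M^3-15\left(-M^2+\tfrac{13}2M-9\right)\ge\tfrac54\left(12M^2-63M+83\right)>0,
\]
because $63^2=3969<3984=4\cdot12\cdot83$.
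\end{proof}

\begin{lemma}\label{lem:phi}
$G(\varphi)>152/45$.
\end{lemma}

\begin{proof}
Let $h(x)=\ln(1+4x^{5/2})$. Then $G(\varphi)=3\exp\big(\int_0^1h-\tfrac12\big)$, and
\[
h''(x)=\frac{15x^{1/2}-40x^3}{1+8x^{5/2}+16x^5}.
\]
On $[0,1]$, the weighted inequality of arithmetic and geometric means gives
\[
1+15x^{1/2}+8x^{5/2}+16x^5\ge40x^{43/16}\ge40x^3 .
\]
Thus $h''\ge-1$, so $h(x)+x^2/2$ is convex and the midpoint rule bounds its integral from below. With five equal intervals, this yields
\begin{align*}
\int_0^1h&\ge\frac{h(0.1)+h(0.3)+h(0.5)+h(0.7)+h(0.9)}5-\frac1{600}\\
&>\frac{0.0125+0.1799+0.5347+0.9707+1.4045}{5}-\frac1{600}>0.6187,
\end{align*}
where the five values are rounded down. The first four terms of the exponential series give $e^{0.1187}>1.126$. Hence $G(\varphi)>3.378>152/45$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta_r=0$ there is nothing to prove. Otherwise, by the three lemmas,
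\[
p(W_r)\Delta_r\le G(K)=\frac{G(\varphi K)}{G(\varphi)}
\le\frac{\sum_{i}\int_0^1\varphi K_i}{G(\varphi)}
<\frac{76}{15}\cdot\frac{45}{152}\,n=\frac32\,n.\qedhere
\]
\end{proof}

The excess over $n$ is caused by voters with few representatives. It vanishes in the limit when every voter has many.

\begin{proposition}\label{prop:large}
Let utilities be normalized and let $D\ge2$. If $u_i(W_r)\ge D-1$ for every voter, then $p(W_r)\Delta_r\le(eD)^{2/D}\,n$.
\end{proposition}

\begin{proof}
We may assume $\Delta_r>0$. Given $i$ and $x$, let $\tau\ge1$ be the first step with $v_i^\tau>M_ix$. By telescoping, $K_i(x)=M_i/v_i^{\tau-1}-1$. We have $v_i^{\tau-1}\ge\max\{1,M_ix-1\}\ge M_ix/2$, and $M_i\ge D$. Hence $K_i(x)\le2/x$ for all $x$, and $K_i(x)\le(x-1/D)^{-1}-1$ for $x\ge2/D$. It follows that
\[
\ln\frac{G(K)}n\le\int_0^{2/D}\ln\frac2x\,dx+\int_{1/D}^{1-1/D}\ln\frac{1-y}{y}\,dy=\frac2D(1+\ln D),
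\]
since the second integral is zero by symmetry. Now apply Lemma~\ref{lem:gm}.
\end{proof}

\section{Axiomatic analysis}\label{axioms}

\subsection{Guarantees of S-PAV}

We first return to approval ballots and unit costs.

\begin{theorem}\label{thm:degree}
Let $W$ be a committee of size $k$ returned by S-PAV, and let $N'$ be a non-empty group of voters who approve a common candidate outside $W$. Then
\begin{equation}\label{eq:avg}
\frac1{|N'|}\sum_{i\in N'}s_i(W)>\frac23\cdot\frac{(k+1)|N'|}{n}-1 .
\end{equation}
Consequently, S-PAV has proportionality degree at least $2\ell/3-1$, and all its committees satisfy $\frac32$-EJR+.
\end{theorem}

\begin{proof}
Since some candidate is outside $W$, the run can be continued for one more step. Let $\bar s$ be the left side of \eqref{eq:avg}. By convexity and Theorem~\ref{thm:main},
\[
\frac{|N'|}{1+\bar s}\le\sum_{i\in N'}\frac1{1+s_i(W)}\le\Delta_{k+1}<\frac{3n}{2(k+1)} .
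\]
This is \eqref{eq:avg}.

Now let $N'$ be $\ell$-cohesive. If all its common candidates are in $W$, each member has at least $\ell$ representatives. Otherwise \eqref{eq:avg} gives $\bar s>2\ell/3-1$. Finally, for a group of at least $\frac32\ell n/k$ voters with a common candidate outside $W$, \eqref{eq:avg} gives $\bar s>\ell-1$. Some member then has at least $\ell$ representatives.
\end{proof}

The bound $2\ell/3-1$ exceeds Phragm\'en's guarantee $(\ell-1)/2$ for every $\ell\ge4$. When $W$ is a set of finalists, \eqref{eq:avg} also says that, for each eliminated candidate, fewer than $3n/(2k+2)$ of her supporters are left without an approved finalist.

In the general model, a single order of the candidates is approximately core stable for all budgets at once.

\begin{proposition}\label{prop:core}
Let utilities be normalized, monotone and submodular. For a budget $B>0$, let $W$ be the largest set $W_t$ of cost at most $B$ in a run of generalized S-PAV. For every non-empty $N'\subseteq N$ and every $T\subseteq\mathcal C$ with $p(T)\le B|N'|/n$, some voter $i\in N'$ has
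\[
1+u_i(W\cup T)<\tfrac52\,\big(1+u_i(W)\big).
\]
\end{proposition}

\begin{proof}
This is clear if $W=\mathcal C$. Otherwise $W=W_{r-1}$ with $p(W_r)>B$, so $\Delta_r<3n/(2B)$ by Theorem~\ref{thm:main}. Every term on the left of \eqref{eq:sub} is non-negative. Therefore
\[
\sum_{i\in N'}\left(\frac{1+u_i(W\cup T)}{1+u_i(W)}-1\right)\le p(T)\Delta_r<\frac32|N'| ,
\]
and one of the terms is less than $3/2$.
\end{proof}

\subsection{Limits}

The factor $2/3$ cannot be replaced by $1$, even for large $\ell$. This is known from \cite{Skowron21}; we include a version that can be checked by hand.

\begin{proposition}\label{prop:upper}
For every $\ell$, there are a profile and an S-PAV committee in which all members of some $\ell$-cohesive group have exactly $\lfloor8\ell/9\rfloor$ representatives.
\end{proposition}

\begin{proof}
Let $j=\lfloor8\ell/9\rfloor+1\le\ell$. Take $h$ disjoint copies of Example~\ref{ex}, and add a party of $3j$ voters who approve the same $\ell$ new candidates. Let $k=3h+j-1$. Break ties in favor of the copies of $a$ and against the party.

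Every candidate from the copies has score at least $3$ until it is selected. The $t$-th candidate of the party has score $3j/t$, which exceeds $3$ exactly when $t<j$. So the party obtains $j-1$ seats. Its share $3jk/(8h+3j)$ tends to $9j/8>\ell$ as $h$ grows, so it is $\ell$-cohesive for large $h$.
\end{proof}

The direction of the greedy process is essential. With the same weights, elimination gives no guarantee.

\begin{proposition}\label{prop:reverse}
For every $\ell$, there is a profile with $k=25\ell^2$ in which R-PAV selects no candidate approved by any member of some $\ell$-cohesive group.
\end{proposition}

\begin{proof}
Let $y=5\ell$, so that $k=y^2$. A group of $y$ voters approves $\ell$ common candidates. Each member also approves $y$ personal candidates. Each personal candidate has one other supporter, who approves nothing else. There are $k$ further candidates, each with three supporters who approve nothing else. Then $n=y+4y^2\le5k$, so the group is $\ell$-cohesive.

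As long as all personal candidates are present, a common candidate has loss at most $y/(y+1)<1$, and every other candidate has loss greater than $1$. The common candidates are therefore removed first. From then on, each personal candidate has loss at most $2$ and each further candidate has loss $3$. Only the $k$ further candidates survive.
\end{proof}

\subsection{The other sequential Thiele rules}

We finally determine which rules in the family guarantee a constant fraction of the proportional share. Since the value of the constant is not at stake here, a cruder comparison of two steps suffices.

\begin{theorem}\label{thm:family}
A sequential Thiele rule has linear proportionality degree if and only if there are constants $\mu,\nu>0$ such that $\mu/j\le w_j\le\nu/j$ for all $j$.
\end{theorem}

\begin{proof}
Assume first that $\mu/j\le w_j\le\nu/j$. Continue a run until all candidates are selected. Let $W_t$ be the set selected after $t$ steps, $\sigma_t$ the score of the $t$-th candidate, and $s_i^t=s_i(W_t)$. The scores $\sigma_t$ are non-increasing. Let $F=\max_t t\sigma_t/n$, attained at step $r$, and put $t=\lfloor r/2\rfloor$. Then $r/2\le r-t\le t+1$.

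All candidates in $W_r\setminus W_t$ were available at step $t+1$, so
\[
\mu\sum_{i\in N}\frac{s_i^r-s_i^t}{s_i^t+1}\le(r-t)\sigma_{t+1}\le(t+1)\sigma_{t+1}\le Fn .
\]
Using this bound and the concavity of the logarithm, we get
\[
\frac{Fn}{2}\le\sum_{j=t+1}^r\sigma_j
=\sum_{i\in N}\ \sum_{j=s_i^t+1}^{s_i^r}w_j
\le\nu\sum_{i\in N}\left(1+\ln\frac{s_i^r+1}{s_i^t+1}\right)
\le\nu n\left(1+\ln\Big(1+\frac F\mu\Big)\right).
\]
Hence $F\le F_0$ for a constant $F_0\ge\mu$ that depends only on $\mu$ and $\nu$.

If an $\ell$-cohesive group $N'$ has a common candidate outside $W_k$, then
\[
\sum_{i\in N'}\frac{\mu}{s_i^k+1}\le\sigma_{k+1}\le \frac{F_0n}{k+1}.
\]
By convexity, its members have at least $\mu\ell/F_0-1$ representatives on average. If it has no such candidate, each member has at least $\ell$. So the degree is linear.

Conversely, assume that the degree is at least $a\ell-b$ with $a>0$ and $b\ge0$, and fix $j$.
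\begin{itemize}
\item Let $y\ge2$ be an integer with $yw_j\le1$, and let $k=y(y-1)$. Take a party of $y$ voters who approve $y$ common candidates, and $k$ other voters who each approve one candidate of their own. The party is $(y-1)$-cohesive. If ties are broken against it, it obtains at most $j-1$ seats, because an outside candidate with score $1$ is available at every step. Thus $a(y-1)-b\le j-1$ for every such $y$. It follows that $w_j>0$ and $1/w_j\le2+(j-1+b)/a$. So $jw_j$ is bounded away from zero.

\item Let $\ell<jw_j$ be a positive integer, and choose positive integers $y,z$ with $\ell/j<y/z<w_j$. Take $h$ parties of $z$ voters with $j$ candidates each, and one party of $y$ voters with $\ell$ candidates. Voters approve exactly the candidates of their party. Let $k=hj$. Every unselected candidate of the first $h$ parties has score at least $zw_j>y$, so the last party obtains nothing. Its share $yk/(hz+y)$ tends to $yj/z>\ell$, so it is $\ell$-cohesive for large $h$. Thus $a\ell-b\le0$ for every such $\ell$, and $jw_j\le1+b/a$.\qedhere
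\end{itemize}
\end{proof}

Table~\ref{tab} collects the guarantees that hold for all committee sizes.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}\hline
Rule & Favorite-consistent & Proportionality degree & Source\\\hline\hline
MAV, S-CCAV & yes & not linear & Theorem~\ref{thm:family}\\\hline
Sequential Phragm\'en & yes & about $\ell/2$ & \cite{Skowron21}\\\hline
S-PAV & yes & between $2\ell/3-1$ and $8\ell/9$ & Theorem~\ref{thm:degree}, Proposition~\ref{prop:upper}\\\hline
R-PAV & no & $0$ & Proposition~\ref{prop:reverse}\\\hline
PAV & no & about $\ell-1$ & \cite{Aziz18}\\\hline
\end{tabular}
\caption{Committee rules and their proportionality degree.}
\label{tab}
\end{table}

\section{Conclusion}\label{conclu}

The errors that S-PAV makes by being greedy do not accumulate. However many candidates it selects, cohesive groups keep two thirds of their share, up to one seat. A designer who wants the approval winner to be selected, and who cares about the worst-case representation of groups deserving many seats, thus has a reason to prefer Thiele's sequential rule to Phragm\'en's that no longer depends on the committee being small. The same bound on scores holds for cardinal ballots and for candidates with costs.

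Two questions are not settled here. What is the exact worst-case value of $r\Delta_r/n$ for S-PAV? Our proof uses the constraints of the linear program only through the sums in \eqref{eq:height}, and an exact answer may need them one by one. And can some other rule that produces nested committees satisfy EJR with no loss at all?

\end{document}
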